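\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{EP}{Elimination Problem}
\newtheorem*{GST}{Generalized Stability Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Quantifier elimination in local fields of characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the analogue of Macintyre's quantifier elimination theorem fails for $\FF_q((t))$. It fails even if the language contains the $\lambda$-functions, root predicates for all polynomials, arbitrary conditions on leading terms, and the images of all additive polynomial maps over $\FF_q((t))$. The obstructions are norm conditions for Artin--Schreier--Witt extensions, and they form a strictly increasing hierarchy. We also show that no elimination by root predicates holds uniformly in the ramification index of a $p$-adic field.
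\end{abstract}

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, and let $K=k((t))$. We study the first-order definable subsets of $K$. Our main result (Theorem \ref{Main}) exhibits diophantine sets which cannot be described by solving polynomial equations in one unknown at a time. In section \ref{sec:app} we deduce that quantifier elimination fails for $\FF_q((t))$ in the language suggested by the known elimination theorems (Proposition \ref{noQE}).

Call a formula \emph{algebraic} if each of its quantifiers ranges over the roots of a nonzero polynomial in one variable. Theorem \ref{Main} says first that the set
$$
D=\{y^p-y+tz^{p^2}\ |\ y,z\in K\}
$$
has no algebraic definition. This remains true if one allows arbitrary conditions on leading terms, together with the functions $\lambda_j$ determined by $x=\sum_{j=0}^{p-1}t^j\lambda_j(x)^p$. Since $D$ is an open additive subgroup, one might try to repair the language by naming all open subgroups of all the groups $K^r$. For finite $k$, the second part of the theorem shows that this does not suffice. More precisely, even after naming all open subgroups of the Witt vector groups $W_n(K)^r$, the norm residue symbol of order $p^{n+1}$ has no algebraic definition.

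The proofs compare relatively algebraically closed subfields of an ultrapower. Along a suitable sequence of points tending to infinity, every algebraic function becomes a Puiseux series, and so an algebraic formula reduces to finitely many subgroup conditions on sums of monomials. A stationary phase estimate then shows that these conditions are uncorrelated with the next Witt symbol. The same comparison applies to $p$-adic fields of growing ramification, whose limit is $\FF_q((t))$. This gives the third part of the theorem: an algebraic formula is constant on most balls of a fixed radius, uniformly in the field and in the parameters.

Our motivation is the old problem of finding a characteristic $p$ counterpart to the theorem of Macintyre \cite{Ma}. That theorem eliminates quantifiers in $\QQ_p$ by means of $n$th power predicates, and it underlies Denef's theory of $p$-adic integrals \cite{Den}. It extends to finite extensions of $\QQ_p$ \cite{PR}. The related elimination theorems use three further ingredients: root predicates for finite fields \cite{Ki}, leading terms for henselian fields \cite{Pa}, \cite{Ba}, \cite{K1}, and $\lambda$-functions for separably closed valued fields \cite{Ho}. A fourth ingredient was found by Kuhlmann \cite{K2}, who used additive polynomials in several variables to show that the obvious axioms for $\FF_p((t))$ are incomplete. The images of such polynomials were then studied in \cite{DK}, \cite{Ro}, \cite{On}. Putting all four ingredients together, we state the problem as follows.

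\begin{EP}
Does $\FF_q((t))$ eliminate field quantifiers, relative to its leading term structures, in the language of rings with constants, $\lambda$-functions, root predicates, and predicates for the images of additive polynomial maps over $\FF_q((t))$?
\end{EP}

We answer this in the negative. To our knowledge the answer was unknown even without the additive predicates. Recent work on $\FF_q((t))$ has mostly concerned the decidability of existential fragments (see e.g.\ \cite{DS}, \cite{ADF}, \cite{AF}). We do not settle the decidability or the model completeness of $\FF_q((t))$, and we do not exclude elimination in a still larger language (see Remark \ref{open}).

Several ideas below come from earlier work. The set $D$ is a variant of the subgroups in \cite{K2}. The congruence $x^{p^i}\equiv x$ modulo Artin--Schreier elements was used for definability questions by Pheidas \cite{Ph}. The approximation of $\FF_q((t))$ by highly ramified $p$-adic fields goes back to Krasner and Deligne \cite{De}, and Kartas \cite{Ka} applied it to the model theory of $p$-adic fields. For the dimension of the fibers in an existential definition, as an invariant of a definable set, see \cite{DDF}.

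Section \ref{sec:prelim} introduces the languages and recalls the necessary valuation theory and class field theory. Theorem \ref{Main} is stated and proved in section \ref{sec:MT}, and section \ref{sec:app} contains the applications.

\subsection{Notation}

For a discretely valued field, we use the following conventions:
\begin{itemize}
\item[-] $\nu$ is the normalized valuation, $\cO$ is its ring, and $\m$ is the maximal ideal;
\item[-] in characteristic $p$, we write $\wp(y)=y^p-y$;
\item[-] $W_n$ denotes the Witt vectors of length $n$, with Frobenius $F$, Verschiebung $V$ and Teichm\"uller map $[\,\cdot\,]$, and $W_0=0$;
\item[-] for an ideal $I$, $W_n(I)$ is the group of vectors with all components in $I$;
\item[-] if $K=\FF_q((t))$, then $|x|=q^{-\nu(x)}$, $T(x)\in\FF_p$ is the trace of the coefficient of $t^0$ in $x$, and $\psi(x)=\exp(2\pi\sqrt{-1}\,T(x)/p)$;
\item[-] integrals over $1+\m$ are taken with respect to the Haar measure of mass $1$.
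\end{itemize}

\section{Languages and Ultraproducts}\label{sec:prelim}

\subsection{Algebraic formulas}

A \emph{leading term predicate of level $h\ge1$} on a discretely valued field $K$ is a subset of some $K^r$ which is stable under coordinatewise multiplication by $(1+\m^h)^r$. Thus it is an arbitrary condition on classes in $K^\times/(1+\m^h)\cup\{0\}$. Examples are the relation $\nu(x)\le\nu(y)$ and all conditions on valuations and angular components.

\begin{defin}
Let $K=k((t))$ with $k$ perfect of characteristic $p$. The language $\cL_0$ consists of the ring operations, a constant for each element of $K$, the functions $\lambda_0,\dots,\lambda_{p-1}$, and a symbol for each leading term predicate. The language $\cL_n$ has in addition a symbol for each open subgroup of $W_n(K)^r$, for each $r$, viewed as a subset of $K^{nr}$.
\end{defin}

\begin{defin}
A formula is \emph{algebraic} if it is built from atomic formulas by Boolean connectives and by quantifications of the form
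$$
\exists y\ \bigl(\tau_0\ne0\ \wedge\ \tau_0y^d+\tau_1y^{d-1}+\cdots+\tau_d=0\ \wedge\ \theta\bigr),
$$
where $\theta$ is algebraic and the $\tau_j$ are terms not involving $y$.
\end{defin}

The \emph{root predicates} $\exists y\,(y^d+x_1y^{d-1}+\cdots+x_d=0)$ are algebraic. They include the power predicates and the Artin--Schreier predicate. The next lemma shows that $\cL_1$ accounts for additive polynomials; reductions of this kind are standard in the theory of valued modules (compare \cite{Ro}, \cite{On}).

\begin{lem}\label{additive}
The image of an additive polynomial map $K^m\to K^r$ is defined by a quantifier-free $\cL_1$-formula.
\end{lem}

\begin{proof}
Consider the solvability of a system $P_1(y)=\tau_1,\dots,P_r(y)=\tau_r$, where the $P_l$ are additive polynomials over $K$ and the $\tau_l$ are terms. Equations with $P_l=0$ are quantifier-free conditions and may be set aside. If the linear parts of the remaining $P_l$ are linearly independent, then their joint image is an open subgroup by the implicit function theorem, and we are done.

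Otherwise, take a nontrivial relation among the linear parts. Among the equations that it involves, replace one of maximal degree by the corresponding linear combination. The new equation has no linear part, so it reads $\sum_{j<p}t^jQ_j(y)^p=\tau$, with each $Q_j$ additive of smaller degree. It is equivalent to the $p$ equations $Q_j(y)=\lambda_j(\tau)$. Since one equation has been replaced by finitely many of smaller degree, the process terminates.
\end{proof}

\subsection{The coarse valuation}\label{coarse}

Let $\KK$ be an ultraproduct of complete discretely valued fields. Its value group contains $\ZZ$ as a convex subgroup, and the quotient is divisible. We write $\omega$ for the corresponding coarsening of $\nu$. The maximal ideal of $\omega$ is
$$
\n=\{x\in\KK\ |\ \nu(x)>h\textrm{ for all }h\in\ZZ\}.
$$
Being henselian and defectless is a first-order property, and it passes to coarsenings. Hence $(\KK,\omega)$ is henselian and defectless. We will need the following case of a theorem of Kuhlmann.

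\begin{GST}[\cite{K3}]
If $E_0$ is a defectless valued field, then $E_0(x_1,\dots,x_m)$ is defectless for the Gauss valuation, and so is its henselization.
\end{GST}

\subsection{The Artin--Schreier--Witt symbol}\label{symbol}

Let $K=\FF_q((t))$ and $n\ge0$. For $x\in W_{n+1}(K)$, choose $y\in W_{n+1}(K^{sep})$ with $Fy-y=x$. The extension $K(y)|K$ is cyclic. Let $\vartheta$ be the image of $t$ in its Galois group under the reciprocity map, and set
$$
\rho(x)=\vartheta(y)-y\in W_{n+1}(\FF_p)=\ZZ/p^{n+1}\ZZ
$$
(see \cite{Wi}). By local class field theory, $\rho(x)=0$ if and only if $t$ is a norm from $K(y)$. The map $\rho$ is a homomorphism and $\rho\circ F=\rho$. It is continuous, because $W_{n+1}(\m)\subset(F-1)W_{n+1}(K)$.

For $n=0$, Schmid's formula (\cite{Se}, XIV, \S5) says that $\rho=T$. Since truncation and $V$ commute with $F$, it follows for every $n$ that
\begin{equation}\label{schmid}
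\rho(x)\equiv T(x_0)\bmod p\qquad\textrm{and}\qquad\rho(V^n[c])=p^nT(c)\quad(c\in K).
\end{equation}

Now define
$$
Z_n=\{x\in K\ |\ \rho([x])=0\}.
$$
The equation $Fy-y=[x]$ defines an \'etale $K$-algebra of rank $p^{n+1}$, which is a product of copies of $K(y)$. The monomials in $y_0,\dots,y_n$ with exponents less than $p$ form a basis, and the structure constants are polynomials in $x$. Moreover, $x\in Z_n$ if and only if the norm form of this algebra represents $t$. Thus $Z_n$ is existentially definable in the language of rings with the parameter $t$.

\section{The Main Theorem}\label{sec:MT}

Given a formula $\varphi(x)$ in $m$ variables, we call a coset of $(\m^N)^m$ in $\cO^m$ \emph{mixed} if it contains both a point where $\varphi$ holds and a point where $\varphi$ fails.

\begin{thm}\label{Main}
Let $p$ be a prime and $q$ a power of $p$.
\begin{enumerate}
\item Let $K=k((t))$ with $k$ perfect of characteristic $p$. Then no algebraic $\cL_0$-formula defines $D=\wp(K)+tK^{p^2}$.
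\item Let $K=\FF_q((t))$ and $n\ge0$. Then no algebraic $\cL_n$-formula defines $Z_n$.
\item Let $\varphi(x,z)$, with $x=(x_1,\dots,x_m)$, be an algebraic formula in the language of rings with finitely many extra predicate symbols, each with an assigned level. For each $\varepsilon>0$ there is an $N\ge1$ with the following property. Let $H|\QQ_p$ be any finite extension with residue field $\FF_q$, interpret the symbols by any leading term predicates of the assigned levels, and let $c$ be any tuple in $H$. Then at most $\varepsilon q^{mN}$ cosets of $(\m^N)^m$ are mixed for $\varphi(x,c)$.
\end{enumerate}
\end{thm}

\begin{rem}
The kernel of $\rho$ is open, so $Z_n$ is quantifier-free definable in $\cL_{n+1}$. Open subgroups pull back along $W_{n+1}\to W_n$. Hence part 2 shows that the classes of sets defined by algebraic $\cL_n$-formulas increase strictly with $n$, and that each step adds a diophantine set.
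\end{rem}

The proof rests on two arguments, which we isolate first.

\subsection{The Comparison Argument}\label{CArg}

Let $\KK$ be an ultraproduct as in section \ref{coarse}, and let $E$ be a substructure which is a relatively algebraically closed subfield. A nonzero polynomial over $E$ has the same roots in $E$ as in $\KK$. By induction on formulas, an algebraic formula with parameters in $E$ therefore holds in $E$ if and only if it holds in $\KK$. So if $\sigma:E\to E'$ is an isomorphism between two such substructures, then
$$
\KK\models\varphi(x)\iff\KK\models\varphi(\sigma x)
$$
for every algebraic formula $\varphi$ and every tuple $x$ in $E$.

A field isomorphism $\sigma$ respects every leading term predicate as soon as
\begin{equation}\label{close}
\sigma(y)/y\in1+\n\qquad\textrm{for all }y\in E^\times.
\end{equation}
If $\KK$ is an ultrapower of $K=k((t))$, then any subfield $E\supset K$ with $E=E^p(t)$ is closed under the $\lambda_j$. A $K$-linear isomorphism between two such subfields commutes with the $\lambda_j$.

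\subsection{The Oscillation Argument}\label{OArg}

Let $K=\FF_q((t))$. The \emph{depth} of a continuous character $\chi$ of $W_{n+1}(K)$ is the least $L\ge0$ such that $\chi$ is trivial on $W_{n+1}(\m^{L+1})$. The following estimate is an instance of the usual method of stationary phase. What matters is its uniformity in the characters.

\begin{lem}\label{osc}
For $1\le j\le d$ with $p\nmid j$, let $\chi_j$ be a continuous character of $W_{n+1}(K)$. Suppose that the largest of their depths is $L\ge1$, and set $d'=dp^n$. Then
$$
\Bigl|\int_{1+\m}\prod_j\chi_j([v^j])\,dv\Bigr|\le d'q^{\,1-L/(2d')}.
$$
\end{lem}

\begin{proof}
Put $l=\lfloor L/2\rfloor+1$, so that $l\le L<2l$. The Witt addition polynomials have the form $X_s+Y_s+{}$(terms of degree at least $2$). Hence the components give a group isomorphism
$$
W_{n+1}(\m^l)/W_{n+1}(\m^{2l})\cong(\m^l/\m^{2l})^{n+1}.
$$
On $W_{n+1}(\m^l)$ we may therefore write $\chi_j(y)=\psi(\sum_{s=0}^nc_{js}y_s)$, where $c_{js}\in K$ and $\min_{j,s}\nu(c_{js})=-L$.

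For an indeterminate $\eta$, every component of $[1+\eta]-1$ is congruent to $\eta$ modulo $\eta^2$. Indeed, the components $\eta_s$ lie in $\eta\ZZ[\eta]$, and the ghost equation $\sum_{r\le s}p^r\eta_r^{p^{s-r}}=(1+\eta)^{p^s}-1$ reduces to $p^s\eta_s\equiv p^s\eta$. Also, multiplication by $[c]$ multiplies the $s$th component by $c^{p^s}$. Writing $I(v)$ for the integrand, we obtain for $\eta\in\m^l$
$$
I(v(1+\eta))=I(v)\,\psi(Q(v)\eta),\qquad\textrm{where }Q(X)=\sum_{j,s}j\,c_{js}X^{jp^s}.
$$
Averaging over $\eta$ shows that only those $v$ with $\nu(Q(v))\ge1-l\ge-L/2$ contribute to the integral.

The exponents $jp^s$ are distinct and each $j$ is a unit. So $Q_0=t^LQ$ has Gauss norm $1$ and degree at most $d'$. For $v\in\cO$ we then have $|Q_0(v)|=\prod_\alpha|v-\alpha|$, where $\alpha$ runs, with multiplicity, over the roots of $Q_0$ with $|\alpha|\le1$. A contributing $v$ satisfies $|Q_0(v)|\le q^{-L/2}$, so it lies within $q^{-L/(2d')}$ of one of these roots. The set of such $v\in1+\m$ has measure at most $d'q^{1-L/(2d')}$.
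\end{proof}

\noindent\emph{Proof of Theorem \ref{Main}.} Parts 1 and 2 use the same construction, so we give an outline:
\begin{itemize}
\item[A)] Define points $a_i(u)\in K$, for $u\in1+\m$, which tend to infinity with $i$ and acquire roots of every order.
\item[B)] Show that, in an ultrapower, the henselization of the field generated by these roots is relatively algebraically closed.
\item[C)] Compare two values of $u$. This proves part 1.
\item[D)] Show that on these points an algebraic $\cL_n$-formula depends only on finitely many subgroup conditions.
\item[E)] Show that such conditions are uncorrelated with $\rho$. This proves part 2.
\end{itemize}

\medskip\noindent\emph{Proof of part 1}

\medskip\noindent
A) For each $i\ge1$, choose an integer $M_i\ge i$ such that $M_i\equiv-1\bmod p^2$ and such that $M_i$ is divisible by every positive integer $j\le i$ prime to $p$. For $u\in1+\m$ put
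$$
a_i(u)=(t^{-M_i}u)^{p^i}.
$$
Let $\gamma\in\QQ$. For $i$ large we have $\gamma p^i\in\ZZ_p$ and $\gamma p^iM_i\in\ZZ$. Since $1+\m$ is a $\ZZ_p$-module, we may then define
$$
a_i(u)^\gamma=t^{-\gamma p^iM_i}\,u^{\gamma p^i}\in K.
$$

Let $\KK$ be an ultrapower of $K$, and let $i$ be a function on the index set, with positive integer values, which tends to infinity along the ultrafilter. For $u$ in the ultrapower of $1+\m$, the formulas above define $a=a(u)\in\KK$ and a homomorphism $\gamma\mapsto a^\gamma$ from $\QQ$ to $\KK^\times$.

The valuation $\omega$ is trivial on $K$, and $\omega(a)<0$. Hence the $\omega$-value of a nonzero finite sum $\sum c_\gamma a^\gamma$ is that of its term of largest exponent. Let $E_u\subset\KK$ be the henselization of $K(a^\gamma\,|\,\gamma\in\QQ)$ with respect to $\omega$. Its residue field is $K$ and its value group is $\QQ\,\omega(a)$. Since this group is archimedean, the finite sums $\sum c_\gamma a^\gamma$ are dense in $E_u$.

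\medskip\noindent
B) The following lemma describes all the elements of $\KK$ that are algebraic over $K(a)$.

\begin{lem}\label{closed}
We have $E_u=E_u^p(t)$, and $E_u$ is relatively algebraically closed in $\KK$.
\end{lem}

\begin{proof}
Write $E=E_u$. The equality $E=E^p(t)$ holds for $K(a^\gamma\,|\,\gamma\in\QQ)$, and it passes to separable algebraic extensions. Since $t\notin\KK^p$, it follows that $\KK|E$ is separable.

Let $\Omega=K^{sep}$. The extension $\KK|K$ is regular, so $E\Omega\cap\KK=E$. Moreover, $\KK\Omega$ is the union of the ultrapowers $\KK'=\KK\otimes_KK'$ of the finite separable extensions $K'|K$. The henselian field $E\Omega$ has divisible value group and separably closed residue field, so its absolute Galois group is pro-$p$. Consequently, each of its nontrivial finite separable extensions contains a cyclic extension of degree $p$.

Suppose that $E$ is not relatively algebraically closed in $\KK$. By the preceding remarks, there is an element
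$$
f\in E\Omega\quad\textrm{with}\quad f\notin\wp(E\Omega)\quad\textrm{and}\quad f\in\wp(\KK\Omega).
$$
We are free to alter $f$ by elements of $\wp(E\Omega)$. This group contains $\Omega$, as well as the maximal ideal of $E\Omega$. By density, we may thus assume that $f=\sum c_\gamma a^\gamma$ is a finite sum with $\gamma>0$ and $c_\gamma\in\Omega^\times$. Using
\begin{equation}\label{move}
c\,a^\gamma\equiv c^pa^{p\gamma}\pmod{\wp(E\Omega)},
\end{equation}
we may also assume that no ratio of two distinct exponents lies in $p^\ZZ$. The sum is nonempty because $f\notin\wp(E\Omega)$.

Choose a finite separable extension $K'|K$ which contains the $c_\gamma$ and satisfies $f\in\wp(\KK')$. Its coefficient field is $k'=\bigcap_j(K')^{p^j}$. Further applications of (\ref{move}) with $c\in K'$ preserve the condition $f\in\wp(\KK')$. There are two cases.

First suppose that some $c_\gamma$ lies outside $k'$. Applying (\ref{move}) from right to left, we arrange that no coefficient outside $k'$ is a $p$th power in $K'$. In the same way, we make the exponents of the terms with coefficients in $k'$ smaller than all the other exponents. The term $c\,a^\gamma$ of largest exponent now has $c\notin(K')^p$. If $f=y^p-y$ with $y\in\KK'$, then $p\,\omega(y)=\omega(f)<0$, and hence
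$$
\omega\bigl((y/a^{\gamma/p})^p-c\bigr)>0.
$$
By \L o\'s's theorem, $c$ lies in the closure of $(K')^p$ in $K'$. But $(K')^p$ is closed, so this is a contradiction.

Now suppose that every $c_\gamma$ lies in $k'$. By (\ref{move}), we may take each $\gamma$ to be a $p$-adic unit. In almost every coordinate of the ultrapower we then have $f=g^{p^i}$, where
$$
g=\sum_\gamma c_\gamma^{1/p^i}\,t^{-\gamma M_i}u^\gamma\in k'((t)).
$$
Since $g^{p^i}-g\in\wp(K')$, it follows that $g\in\wp(K')$ in almost every coordinate. If $\gamma$ is the largest exponent, then $g$ has a pole of order $\gamma M_i$, which is prime to $p$. Thus $K'$ contains a cyclic extension of $k'((t))$ of degree $p$ with ramification break $\gamma M_i$. These breaks are unbounded. But the finite separable extension $K'|k'((t))$ has only finitely many intermediate fields, which is again a contradiction.
\end{proof}

\noindent
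C) Given $u$ and $u'$, the rule $a(u)^\gamma\mapsto a(u')^\gamma$ defines a $K$-linear isomorphism of $\omega$-valued fields. It extends to the henselizations, giving
\begin{equation}\label{sigma}
\sigma:E_u\longrightarrow E_{u'}.
\end{equation}
Since $i$ tends to infinity, we have $a(u')^\gamma/a(u)^\gamma=(u'/u)^{\gamma p^i}\in1+\n$. Each nonzero element of $E_u$ is the product of some $c\,a(u)^\gamma$ and an element of $1+\n$. Hence $\sigma$ satisfies (\ref{close}). By Lemma \ref{closed} and the Comparison Argument, $a(u)$ and $a(u')$ satisfy the same algebraic $\cL_0$-formulas.

Take $u=1$ and $u'=1+t^{M_i-1}$. Modulo $\wp(K)$ we have
$$
a_i(u)\equiv t^{-M_i},\qquad a_i(u')\equiv t^{-M_i}+t^{-1}.
$$
The set $D$ is a subgroup containing $\wp(K)$. It contains $t^{-M_i}$, because $-M_i\equiv1\bmod p^2$. It does not contain $t^{-1}$. Indeed, since $p^2\nmid2$, the valuation of $t^{-1}-tz^{p^2}$ is negative and prime to $p$ for every $z$, so this element is never in $\wp(K)$. Thus $a_i(u)\in D$ and $a_i(u')\notin D$ for all $i$. By \L o\'s's theorem, no algebraic $\cL_0$-formula defines $D$.

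\medskip\noindent\emph{Proof of part 2}

\medskip\noindent
D) Now let $K=\FF_q((t))$. A \emph{test} is a pair $(f,G)$, where $G\subset W_n(K)^r$ is an open subgroup and $f$ is an $r$-tuple of finite formal sums of expressions
$$
V^s[cX^\gamma],\qquad0\le s<n,\quad c\in K,\quad\gamma\in\QQ_{\ge0}.
$$
For $i$ large, substituting $a_i(u)^\gamma$ for $X^\gamma$ gives an element $f_i(u)\in W_n(K)^r$. We say that $u$ \emph{passes} the test at stage $i$ if $f_i(u)\in G$.

\begin{lem}\label{finite}
Let $\varphi(x)$ be an algebraic $\cL_n$-formula. There exist a finite set $\Sigma$ of tests and an integer $i_0$ with the following property: if $i\ge i_0$, and $u,u'$ pass the same tests in $\Sigma$ at stage $i$, then $\varphi(a_i(u))$ and $\varphi(a_i(u'))$ are equivalent.
\end{lem}

\begin{proof}
Suppose not. For each pair $(\Sigma,i_0)$, choose a counterexample $(i,u,u')$ with $i\ge i_0$ large enough that the tests in $\Sigma$ are defined. The pairs form a directed set. Take an ultrafilter on it which contains the set of upper bounds of each pair. In the resulting ultrapower $\KK$, we obtain $u$ and $u'$ which pass exactly the same tests, although $\varphi$ distinguishes $a(u)$ from $a(u')$.

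We claim that the map $\sigma$ of (\ref{sigma}) respects the predicate attached to each open subgroup $G\subset W_n(K)^r$. Let $x\in W_n(E_u)$. By density, its first component has the form $\sum_{\gamma\ge0}c_\gamma a^\gamma+\mu$, with a finite sum and with $\mu\in\n\cap E_u$. Subtracting $\sum[c_\gamma a^\gamma]+[\mu]$ from $x$ leaves a vector whose first component is zero. Repeating this, we find that $x$ is congruent modulo $W_n(\n\cap E_u)$ to a finite sum of vectors $V^s[c\,a^\gamma]$ with $\gamma\ge0$.

So for each $x\in W_n(E_u)^r$ there is a test $(f,G)$ such that $x\equiv f(u)$ and $\sigma(x)\equiv f(u')$ modulo $W_n(\n)^r$. Since $G$ is open, its ultrapower contains $W_n(\n)^r$. As $u$ and $u'$ pass the same tests, the claim follows. Hence $\sigma$ is an $\cL_n$-isomorphism, and this contradicts the Comparison Argument.
\end{proof}

\noindent
E) We now compare the tests with the symbol $\rho$ on $W_{n+1}(K)$. Put $r_i(u)=\rho([a_i(u)])$. Since $\rho\circ F=\rho$, we have
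$$
r_i(u)=\rho([t^{-M_i}][u]).
$$

\begin{lem}\label{orth}
Let $\zeta\in\mathbb{C}$ be a primitive $p^{n+1}$th root of unity, and let $(f,G)$ be a test. Then
$$
\lim_{i\to\infty}\int_{1+\m}\mathbf{1}_G(f_i(u))\,\zeta^{r_i(u)}\,du=0.
$$
\end{lem}

\begin{proof}
For fixed $i$, the values of $f_i$ generate a finite subgroup of the discrete torsion group $W_n(K)^r/G$. So $\mathbf{1}_G(f_i(u))$ is an average of functions $\chi(f_i(u))$, where $\chi$ runs over continuous characters of $W_n(K)^r$. It suffices to bound $\int\chi(f_i(u))\zeta^{r_i(u)}du$ uniformly in $\chi$.

Write each positive exponent occurring in $f$ as $\gamma=p^hj/e$. Here $h\in\ZZ$, the positive integers $j$ and $e$ are prime to $p$, and $e$ is the same for all the exponents. Let $d$ be an upper bound for $e$ and all the $j$. Substitute $u=v^e$, which preserves the Haar measure. For $i$ large,
$$
V^s[c\,a_i(u)^\gamma]=V^s\bigl([c\,t^{-\gamma p^iM_i}]\,F^{i+h}[v^j]\bigr),
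$$
and the right side is a continuous additive function of $[v^j]\in W_n(K)$. Therefore, up to a constant of absolute value $1$,
$$
\chi(f_i(v^e))=\prod_{j\le d,\ p\nmid j}\chi_j([v^j])
$$
for some continuous characters $\chi_j$ of $W_n(K)$. We view these as characters of $W_{n+1}(K)$ which are trivial on every $V^n[y]$.

Multiplication by $\zeta^{r_i(v^e)}$ replaces $\chi_e$ by the character $\chi_e'(x)=\chi_e(x)\zeta^{\rho([t^{-M_i}]x)}$. By (\ref{schmid}),
$$
\chi_e'(V^n[y])=\zeta^{p^nT(t^{-p^nM_i}y)}.
$$
This is nontrivial on $\m^{p^nM_i}$, so $\chi'_e$ has depth at least $M_i$, whatever $\chi$ may be. Since $d$ depends only on $f$, Lemma \ref{osc} gives a bound which is independent of $\chi$ and tends to $0$.
\end{proof}

Suppose now that an algebraic $\cL_n$-formula defines $Z_n$, and let
$$
S_i=\{u\in1+\m\ |\ r_i(u)=0\}.
$$
A conjunction of tests is again a test. So by Lemma \ref{finite} and inclusion-exclusion, for $i$ large the function $\mathbf{1}_{S_i}$ is a linear combination of the indicator functions of a fixed finite set of tests, with bounded coefficients. Since $\zeta^{r_i(u)}=1$ on $S_i$, Lemma \ref{orth} gives
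$$
\operatorname{vol}(S_i)=\int_{1+\m}\mathbf{1}_{S_i}(u)\,\zeta^{r_i(u)}\,du\longrightarrow0.
$$

On the other hand,
$$
\operatorname{vol}(S_i)=p^{-n-1}\sum_{\xi^{p^{n+1}}=1}\ \int_{1+\m}\xi^{r_i(u)}\,du.
$$
If $\xi\ne1$, then by (\ref{schmid}) some power of the character $x\mapsto\xi^{\rho([t^{-M_i}]x)}$ equals $x\mapsto\psi(t^{-M_i}x_0)$. So this character has depth at least $M_i$, and its integral tends to $0$ by Lemma \ref{osc}. Hence $\operatorname{vol}(S_i)\to p^{-n-1}$. This contradiction proves part 2.

\medskip\noindent\emph{Proof of part 3}

\medskip\noindent
Suppose that the assertion fails for some $\varepsilon$. For each $i\ge1$, choose a field $H_i$, an interpretation of the symbols, and a tuple $c_i$, such that more than a proportion $\varepsilon$ of the cosets of $(\m^i)^m$ are mixed. A coset which contains a mixed coset is mixed, so the same bound holds for $(\m^N)^m$ whenever $N\le i$.

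Let $\KK$ be a nonprincipal ultraproduct of the $H_i$, and let $c=(c_i)$. The field $\KK$ is $\aleph_1$-saturated. Hence the residue field $\kappa$ of $\omega$ is a local field with residue field $\FF_q$, and its ring of integers is $\cO_\kappa=\varprojlim\cO_\KK/\m_\KK^N$. (If the ramification indices tend to infinity, then $\kappa\cong\FF_q((t))$.) The mixed cosets modulo $\m_\KK^N$, for $N=1,2,\dots$, define a decreasing sequence of compact subsets of $\cO_\kappa^m$. Their intersection $C$ has Haar measure at least $\varepsilon$. By saturation, each $\xi\in C$ has two lifts $x,x'\in\cO_\KK^m$ with
\begin{equation}\label{differ}
\KK\models\varphi(x,c)\wedge\neg\varphi(x',c).
\end{equation}

Let $E_0$ be a countable elementary substructure of $(\KK,\omega)$ containing $c$. It is defectless and has divisible value group. Its residue field $\kappa_0$ is an elementary subfield of $\kappa$, so $\kappa|\kappa_0$ is separable.

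\begin{lem}\label{generic}
For almost all $\xi\in\cO_\kappa^m$, the coordinates of $\xi$ are algebraically independent over $\kappa_0$, and the relative algebraic closure $\kappa_1$ of $\kappa_0(\xi)$ in $\kappa$ is separable over $\kappa_0(\xi)$.
\end{lem}

\begin{proof}
The first condition excludes countably many hypersurfaces, each of measure zero. Suppose that it holds, and that some finite extension of $\kappa_0(\xi)$ in $\kappa$ is inseparable. This extension is separable over $\kappa_0$, so it is the function field of a smooth $m$-dimensional $\kappa_0$-variety $Y$. After shrinking $Y$, the tuple $\xi$ defines a morphism $g:Y\to\mathbb{A}^m$ whose Jacobian determinant vanishes identically. Moreover, $\xi\in g(Y(\kappa))$.

There are only countably many pairs $(Y,g)$, and $Y(\kappa)$ is a countable union of compact analytic charts. A chart is covered by $O(\delta^{-m})$ balls of radius $\delta$. By Taylor's formula, the image of each ball has diameter $O(\delta)$ and lies within $O(\delta^2)$ of an affine hyperplane, so it has measure $O(\delta^{m+1})$. Letting $\delta\to0$, we see that $g(Y(\kappa))$ has measure zero.
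\end{proof}

Choose $\xi\in C$ as in Lemma \ref{generic}, and choose $x,x'$ as in (\ref{differ}). Then $\omega$ is the Gauss valuation on both $E_0(x)$ and $E_0(x')$. Let $E$ and $E'$ be the relative algebraic closures of these two fields in $\KK$.

Consider a finite extension of the henselization of $E_0(x)$ inside $E$. It is defectless by the Generalized Stability Theorem. Its ramification index is $1$, because the value group is divisible. Its residue field extension is separable by the choice of $\xi$. Hence it is unramified. By Hensel's Lemma, $E$ is therefore the unramified extension of the henselization with residue field $\kappa_1$. The same holds for $E'$.

It follows that $x\mapsto x'$ extends to an isomorphism of valued fields $\sigma:E\to E'$ over $E_0$ which induces the identity on $\kappa_1$. Every nonzero element of $E$ is the product of an element of $E_0$ and an $\omega$-unit, so $\sigma$ satisfies (\ref{close}). The Comparison Argument now contradicts (\ref{differ}). This proves part 3, and with it Theorem \ref{Main}. \qed

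\section{The Elimination Problem and Uniformity in the Ramification}\label{sec:app}

We first answer the question posed in the Introduction.

\begin{prop}\label{noQE}
The Elimination Problem has a negative answer for every $q$. More precisely, the diophantine set $Z_1$ has no definition without field quantifiers in the language of the Problem. This remains true if arbitrary extra structure is placed on the leading term sorts.
\end{prop}

\begin{proof}
A formula without field quantifiers is a Boolean combination of conditions on $\cL_0$-terms. These are equations, root predicates, additive image predicates, and formulas about the leading terms at finitely many levels. A formula of the last kind defines a leading term predicate, whatever quantifiers over the leading term sorts it contains. Root predicates are algebraic, and additive images are covered by Lemma \ref{additive}. So the formula is equivalent to an algebraic $\cL_1$-formula, and part 2 of Theorem \ref{Main} applies.
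\end{proof}

\begin{rem}
A henselian valued field of characteristic zero eliminates field quantifiers relative to the structures $K^\times/(1+j\m)$, $j\ge1$ (\cite{Ba}, \cite{Fl}). Together with part 1 of Theorem \ref{Main}, this gives a dichotomy. A complete discretely valued field with perfect residue field admits a relative elimination by root predicates (and $\lambda$-functions, if it is imperfect) if and only if it has characteristic zero.
\end{rem}

Each $p$-adic field eliminates quantifiers by means of root predicates and constants \cite{PR}, and the relative elimination of Pas \cite{Pa} is uniform as $p\to\infty$. We now show that no such uniformity holds when $p$ is fixed and the ramification grows. Let $H_i=\QQ_p(\zeta_{p^i})$, with uniformizer $\pi_i$. Let $N_i\subset H_i^\times$ be the group of norms from $H_i(\pi_i^{1/p})$. A single existential formula, with the parameter $\pi_i$, defines $N_i$ for all $i$.

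\begin{prop}\label{nonuniform}
Let $\varphi(x,z)$ be a formula as in part 3 of Theorem \ref{Main}, with $m=1$. For all sufficiently large $i$, there is no tuple $c$ in $H_i$, and no interpretation of the leading term symbols at their assigned levels, for which $\varphi(x,c)$ defines $N_i$.
\end{prop}

\begin{proof}
The residue field of $H_i$ is $\FF_p$. Take $N$ from part 3 of Theorem \ref{Main} for $\varepsilon=1/3$, and suppose that $p^i\ge N$. The unramified extension of $H_i$ of degree $p$ is $H_i(u^{1/p})$ for some unit $u\equiv1\bmod(\zeta_p-1)^p$. Thus $u\in1+\m^{p^i}\subset1+\m^N$.

The uniformizer $\pi_i$ is not a norm from this unramified extension. By the skew-symmetry of the Hilbert symbol (\cite{Se}, XIV, \S2), it follows that $u\notin N_i$. So $u$ generates $H_i^\times/N_i$, which has order $p$. Every coset of $\m^N$ consisting of units is stable under multiplication by $u$, and therefore contains both norms and non-norms. These cosets form a proportion $1-1/p>1/3$ of all the cosets, so $\varphi(x,c)$ cannot define $N_i$.
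\end{proof}

\begin{rem}
Proposition \ref{nonuniform} is consistent with \cite{Ba}. The leading term structures used there are taken modulo $1+p^s\m$, so their levels grow with the ramification index.
\end{rem}

\begin{rem}\label{open}
Part 2 of Theorem \ref{Main} shows that the language of the Elimination Problem cannot be repaired by adding subgroup predicates for Witt vectors of any bounded length. We do not know whether it can be repaired by allowing all lengths at once, or by allowing additive polynomials whose coefficients are variables.
\end{rem}

\end{document}
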